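\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bm}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\dd}{{\textup d}}
\newcommand{\reach}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Controllability of the 3D compressible Euler system\\ by kicks and free flights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} We give a short proof of Nersisyan's theorem that a
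finite-dimensional force controls both the velocity and the density of an ideal gas
on the 3D torus, approximately and exactly in projections. A gas that has received a
strong kick moves for a short time along straight lines. One such flight, aimed by an
explicit triangular map, makes the density almost constant, and a second one produces
the prescribed density. All the limits of solutions that occur are instances of the
continuous dependence on data for a single hyperbolic system.}

\tableofcontents

\section{Introduction}

On the torus $\T^3=\R^3/2\pi\Z^3$, consider an isentropic gas whose velocity $\bm u$
and density $\rho>0$ obey the equations
\begin{align}
\rho(\p_t\bm u+(\bm u\cdot\nabla)\bm u)+\nabla p(\rho)&=\rho(\bm f+\bm\eta),\label{E1}\\
\p_t\rho+\nabla\cdot(\rho\bm u)&=0,\label{E2}\\
\bm u(0)=\bm u_0,\quad\rho(0)&=\rho_0.\label{E3}
\end{align}
The force $\bm f$ is given and $\bm\eta$ is a control. Throughout the paper,
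$k\ge3$ is an integer, and the pressure law satisfies $p\in C^{k+1}(0,\infty)$ and
$p'>0$. The control takes values in the $18$-dimensional space
\begin{equation}\label{Estar}
\bm E_*=\textup{span}\{\bm e_i\cos x_j,\ \bm e_i\sin x_j:\ i,j=1,2,3\},
\end{equation}
where $\{\bm e_i\}$ is the canonical basis of $\R^3$. Since mass is conserved, the
motion takes place on one of the sets
\[
\bm M_\kappa=\Big\{(\bm u,\rho)\in\bm H^k\times H^k:\ \rho>0,\
(2\pi)^{-3}\int\rho\,\dd\bm x=\kappa\Big\},\qquad\kappa>0.
\]

\begin{maintheorem}
Let $T,\e,\kappa>0$, $\bm f\in C([0,T],\bm H^k)$ and
$(\bm u_0,\rho_0),(\hat{\bm u},\hat\rho)\in\bm M_\kappa$. Let
$\bm F:\bm M_\kappa\to\R^N$ be a continuous map that has a continuous local right
inverse through $(\hat{\bm u},\hat\rho)$, in the sense of Definition~\ref{D:reg}.
Then there is $\bm\eta\in C_0^\infty((0,T),\bm E_*)$ for which
\eqref{E1}--\eqref{E3} has a unique solution
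$(\bm u,\rho)\in C([0,T],\bm M_\kappa)$, and
\[
\|(\bm u(T),\rho(T))-(\hat{\bm u},\hat\rho)\|_k<\e,\qquad
\bm F(\bm u(T),\rho(T))=\bm F(\hat{\bm u},\hat\rho).
\]
\end{maintheorem}

This result is due to Nersisyan \cite{N}, who stated it for $k\ge4$,
$\bm f\in C^\infty([0,T],\bm H^{k+2})$ and a $45$-dimensional space containing
$\bm E_*$. Its precise version \cite[Theorem~3.4]{N} allows any control space with a
saturation property. We prove that version too, as Theorem~\ref{T:main}.

We briefly recall the related work. In one space dimension, boundary controllability
was studied by Li and Rao \cite{LR} for classical solutions and by Glass \cite{G} for
entropy solutions. Control of incompressible fluids by a finite-dimensional force
originates with Agrachev and Sarychev \cite{AS1,AS2}, and Shirikyan \cite{S1,S2}
treated the 3D case. The proof in \cite{N} follows their scheme of extension and
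convexification. Coron, Xiang and Zhang \cite{CXZ} later applied related arguments to
semiclassical Schr\"odinger equations in 1D. Building on Jurdjevic and Kupka
\cite{JK}, Glatt-Holtz, Herzog and Mattingly \cite{GHM} replaced convexification by
small-time scalings for several equations, including the incompressible Euler system;
see also Nersesyan \cite{Ne1}. Beauchard and Pozzoli \cite{BP} control the phase of a
wave function by such scalings, and its modulus by diffeomorphisms and Moser's theorem
\cite{Mo}. They obtain the diffeomorphisms from Trotter products, Lie brackets and
Thurston's simplicity theorem.

Our proof has two parts, each of which takes an arbitrarily short time.
\begin{enumerate}
\item[(i)] \emph{Kicks.} Up to a small error, any vector field can be added to the
velocity without changing the density. For this we use the two scalings of
\cite{GHM}.
\item[(ii)] \emph{Free flights.} After a kick $\de^{-1}(\bm K(\bm x)-\bm x)$, the
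pressure is negligible during a time $\de\ll1$, so a particle travels from $\bm x$ to
$\bm K(\bm x)$ along a segment. If $\bm K$ is the Knothe--Rosenblatt map \cite{K,R} of
the density, the particles do not collide, and they arrive uniformly distributed. The
reversed flight turns the uniform density into any given one.
\end{enumerate}
The division into (i) and (ii) parallels that of \cite{BP}. The scaling in (ii) comes
from Coron's return method \cite{C} (see also \cite{Ne2}), and the absence of
collisions for triangular maps is known in measure transport
\cite[Section~4.2]{MRZ}. Our contribution is to use these facts to steer the density
by two motions during which the control is switched off.

Because no prescribed trajectory has to be followed, the most technical parts of
\cite{N} are not needed. These are the averaging theorem for oscillating coefficients
(Theorem~2.3 there), the reduction to piecewise constant controls and their
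convexification (Lemmas~4.2 and~4.3), and the use of solutions more regular than the
data. In addition, one identity replaces the case analysis in the proof of saturation.
We use no result of \cite{N}. The external tools are Brouwer's theorem and the
classical facts listed in Subsection~\ref{S:wp}.

\medskip
\textbf{Notation.} $H^l$ is the Sobolev space on $\T^3$, and bold letters indicate
vector-valued objects. All $H^l$ norms are written $\|\cdot\|_l$. We put $I=[0,1]$
and $\bm X=\bm H^k\times H^k$. For $\bm U=(\bm u,g)\in\bm X$ and a vector field
$\bm a$, we write $\bm U+\bm a=(\bm u+\bm a,g)$. Spaces of continuous functions on
compact sets carry the supremum norm. A superscript $\mu$ denotes convolution in
$\bm x$ with a non-negative mollifier of width $\mu$. The force $\bm f$ is extended to
an element of $C(\R,\bm H^k)$.

\section{Preliminaries on the rescaled Euler system}

\subsection{Change of variables}

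In terms of $g=\log\rho$ and the positive $C^k$ function $h(g)=p'(e^g)$, equations
\eqref{E1}, \eqref{E2} read
\begin{equation}\label{Eg}
\p_t\bm u+(\bm u\cdot\nabla)\bm u+h(g)\nabla g=\bm f+\bm\eta,\qquad
\p_tg+\bm u\cdot\nabla g+\nabla\cdot\bm u=0.
\end{equation}
Given a time interval $[t,t+\de]$ and a field $\bm w\in C^1(I,\bm H^{k+1})$, define
$\bm V=(\bm v,q)$ by
\begin{equation}\label{change}
(\bm u,g)(t+\de s)=\bm V(s)+\de^{-1}\bm w(s),\qquad s\in I.
\end{equation}
Then \eqref{Eg} is equivalent to
\begin{equation}\label{ER}
\begin{aligned}
\p_s\bm v+((\bm w+\de\bm v)\cdot\nabla)\bm v+(\bm v\cdot\nabla)\bm w
+\de h(q)\nabla q&=\bm r,\\
\p_sq+(\bm w+\de\bm v)\cdot\nabla q+\nabla\cdot(\bm w+\de\bm v)&=0,
\end{aligned}
\end{equation}
where
\begin{equation}\label{r}
\bm r(s)=\de\,(\bm f+\bm\eta)(t+\de s)
-\de^{-1}\big(\p_s\bm w+(\bm w\cdot\nabla)\bm w\big).
\end{equation}

\subsection{Well-posedness}\label{S:wp}

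We now regard \eqref{ER}, with the condition $\bm V(0)=\bm U$, as a problem with
independent data
\[
(\bm U,\de,\bm w,\bm r)\in\bm X\times\R\times C(I,\bm H^{k+1})\times C(I,\bm H^k).
\]
The value $\de=0$ is allowed, and the problem is not singular there.

\begin{theorem}\label{T:wp}
The data for which \eqref{ER} has a solution $\bm V\in C(I,\bm X)$ form an open set
containing all data with $\de=0$. The solution is unique and depends continuously on
the data.
\end{theorem}

We write $\RR(\bm U,\de,\bm w,\bm r)=\bm V(1)$. Theorem~\ref{T:wp} belongs to the
standard theory of hyperbolic systems \cite{Kato,BdV}. We include the usual argument
to show that our regularity assumptions suffice.

System \eqref{ER} has the form
$L\bm V:=\p_s\bm V+\sum_jA_j\p_j\bm V=\bm G$, where
\[
A_j=(w_j+\de v_j)\,\textup{Id}
+\de\begin{pmatrix}0&h(q)\bm e_j\\ \bm e_j^{\top}&0\end{pmatrix},\qquad
\bm G=\begin{pmatrix}\bm r-(\bm v\cdot\nabla)\bm w\\ -\nabla\cdot\bm w\end{pmatrix}.
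\]
The matrix $S=\textup{diag}(1,1,1,h(q))$ is positive definite and each $SA_j$ is
symmetric. We use the following classical facts.
\begin{enumerate}
\item[(a)] \emph{Local existence} (\cite{Kato}, \cite[Chapter~16]{T}). For each $R$
there are $\tau,M>0$ with this property: if $s_0\in I$ and $\bm V(s_0)$, $\de$,
$\bm w$, $\bm r$ have norms at most $R$, then there is a unique solution in
$C([s_0,s_0+\tau]\cap I,\bm X)$, and its norm is at most $M$. For $\de=0$ the system
is linear, and the solution exists on all of $I$.
\item[(b)] \emph{Friedrichs' lemma} \cite{F}. If the coefficients of $L$ are bounded
in $C^1(\T^3)$, $\bm Z\in C([0,\tau],\bm H^0)$ and $L\bm Z\in L^1([0,\tau],\bm H^0)$,
then $L\bm Z^\mu\to L\bm Z$ in the latter space as $\mu\to0$.
\item[(c)] \emph{Sobolev calculus} (see \cite[Chapter~13]{T}). For integers $l\ge2$
and $0\le j\le l$, we have $\|ab\|_j\le C\|a\|_l\|b\|_j$. Composition with a $C^l$
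function is a continuous map of $H^l$, bounded on bounded sets. For $|\alpha|\le k$,
we have $\|[\p^\alpha,a]\nabla b\|_0\le C\|a\|_k\|b\|_k$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:wp}]
By (a), only openness and continuity need proof. Take a sequence of data converging to
data with a solution $\bm V\in C(I,\bm X)$, and mark the corresponding objects by an
index $n$. Choose $R$ larger than $\sup_I\|\bm V\|_k$ and the norms of all these data.
The solutions $\bm V_n$ exist and are bounded on $[0,\tau]$. It is enough to prove
that $\bm V_n\to\bm V$ in $C([0,\tau],\bm X)$, since the argument can then be repeated
with the same $\tau$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $s$.

The matrices $S_n$, $S_n^{-1}$, $\p_sS_n$ and $\p_j(S_nA_{j,n})$ are uniformly
bounded. Differentiating $\int S_n\bm Z\cdot\bm Z\,\dd\bm x$ therefore gives
\begin{equation}\label{energy}
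\|\bm Z(s)\|_0\le C\|\bm Z(0)\|_0+C\int_0^s\|L_n\bm Z\|_0\,\dd s'
\end{equation}
for $\bm Z$ smooth in $\bm x$. By (b), this extends to every
$\bm Z\in C([0,\tau],\bm H^0)$ for which the right-hand side is finite. Since
\[
\|L_n(\bm V_n-\bm V)\|_0=\|\bm G_n-\bm G+(L-L_n)\bm V\|_0
\le C\|\bm V_n-\bm V\|_0+o(1),
\]
Gronwall's inequality and interpolation yield $\|\bm V_n-\bm V\|_{k-1}=o(1)$. Thus
$A_{j,n}\to A_j$ uniformly, and $\|h'(q_n)-h'(q)\|_{k-1}=o(1)$. Writing
$\nabla h(q)=h'(q)\nabla q$ and using (c), we get
\[
\|A_{j,n}-A_j\|_k+\|\bm G_n-\bm G\|_k\le C\|\bm V_n-\bm V\|_k+o(1).
\]
For $|\alpha|\le k$, put $\bm Z=\p^\alpha\bm V$ and $\bm Z_n=\p^\alpha\bm V_n$. We
have $L\bm Z=\p^\alpha\bm G-\sum_j[\p^\alpha,A_j]\p_j\bm V$, and likewise for
$L_n\bm Z_n$. Hence, by (c),
\[
\|L_n\bm Z_n-L\bm Z\|_0\le C\|\bm V_n-\bm V\|_k+o(1).
\]
Now apply \eqref{energy} to $\bm Z_n-\bm Z^\mu$, noting that
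\[
L_n(\bm Z_n-\bm Z^\mu)=(L_n\bm Z_n-L\bm Z)+L(\bm Z-\bm Z^\mu)+(L-L_n)\bm Z^\mu.
\]
The second term is handled by (b), and the third is $o(1)$ for fixed $\mu$. Summing
over $\alpha$, we obtain, for fixed $\mu$,
\[
\|\bm V_n(s)-\bm V(s)\|_k\le\omega(\mu)+o(1)+C\int_0^s\|\bm V_n-\bm V\|_k\,\dd s',
\]
where $C$ does not depend on $\mu$, and $\omega(\mu)\to0$ as $\mu\to0$. We apply
Gronwall's inequality, let $n\to\infty$, and then let $\mu\to0$.
\end{proof}

\section{Main results}

\subsection{Controllability with a saturating space}

The first definition is the one used in \cite[Definition~3.1]{N} to specify the
hypothesis on $\bm F$.

\begin{definition}\label{D:reg}
A map $\bm F$ from a metric space $M$ to $\R^N$ has a continuous local right inverse
through $\hat{\bm U}\in M$ if there are a closed ball $B$ of positive radius with
centre $\hat{\bm y}=\bm F(\hat{\bm U})$ and a map $\bm U_1\in C(B,M)$ such that
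$\bm U_1(\hat{\bm y})=\hat{\bm U}$ and $\bm F\circ\bm U_1=\textup{id}_B$.
\end{definition}

\begin{definition}
A closed convex cone $\CC\subset\bm H^k$ is called stable if
\[
\bm\zeta,\,-\bm\zeta\in\CC\cap\bm H^{k+1}\quad\Longrightarrow\quad
-(\bm\zeta\cdot\nabla)\bm\zeta\in\CC.
\]
A finite-dimensional space $\bm E\subset\bm H^k$ is called saturating if the only
stable cone containing it is $\bm H^k$.
\end{definition}

The hypothesis in \cite[Theorem~3.4]{N} is that $\bigcup_n\bm E_n$ is dense in
$\bm H^{k+1}$. There $\bm E_0=\bm E$, and the $\bm E_n$ are subspaces of
$\bm H^{k+2}$ such that every element of $\bm E_{n+1}$ has the form
$\bm\eta-\sum_i(\bm\zeta^i\cdot\nabla)\bm\zeta^i$ with
$\bm\eta,\bm\zeta^i\in\bm E_n$. By induction, a stable cone containing $\bm E$
contains every $\bm E_n$. That hypothesis therefore implies that $\bm E$ is
saturating.

Let $\bm X_\kappa=\{(\bm u,g)\in\bm X:(\bm u,e^g)\in\bm M_\kappa\}$. This set is
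invariant for \eqref{Eg}.

\begin{theorem}\label{T:main}
Let $\bm E$ be saturating, $T,\e,\kappa>0$ and
$\bm U_0,\hat{\bm U}\in\bm X_\kappa$. Let $\bm F\in C(\bm X_\kappa,\R^N)$ have a
continuous local right inverse through $\hat{\bm U}$. Then, for some
$\bm\eta\in C_0^\infty((0,T),\bm E)$, system \eqref{Eg} has a unique solution
$\bm U\in C([0,T],\bm X)$ with $\bm U(0)=\bm U_0$, and
\[
\|\bm U(T)-\hat{\bm U}\|_k<\e,\qquad\bm F(\bm U(T))=\bm F(\hat{\bm U}).
\]
\end{theorem}

The map $(\bm u,g)\mapsto(\bm u,e^g)$ is a homeomorphism of $\bm X_\kappa$ onto
$\bm M_\kappa$. So the Main theorem follows from Theorem~\ref{T:main} and the next
lemma.

\begin{lemma}
The space $\bm E_*$ defined by \eqref{Estar} is saturating.
\end{lemma}

\begin{proof}
Let $\CC\supset\bm E_*$ be a stable cone. For $\bm m\in\Z^3$, set
\[
P_{\bm m}=\{\bm a\cos\langle\bm m,\bm x\rangle+\bm b\sin\langle\bm m,\bm x\rangle:\
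\bm a,\bm b\in\R^3\},
\]
so that $P_{\pm\bm e_j}\subset\CC$. Suppose that $P_{\bm m},P_{\bm n}\subset\CC$. For
$\bm a\in\R^3$ and $c\in\R$, the real and imaginary parts $\bm\zeta_1,\bm\zeta_2$ of
\[
\bm z=\bm a\,e^{i(\langle\bm m,\bm x\rangle+c)}+\bm m\,e^{-i\langle\bm n,\bm x\rangle}
\]
lie in the vector space $P_{\bm m}+P_{\bm n}\subset\CC$. Hence $\CC$ contains
\begin{equation}\label{identity}
\begin{aligned}
-(\bm\zeta_1\cdot\nabla)\bm\zeta_1-(\bm\zeta_2\cdot\nabla)\bm\zeta_2
&=-\textup{Re}\,(\bar{\bm z}\cdot\nabla)\bm z\\
&=\big(|\bm m|^2\bm a+\langle\bm a,\bm n\rangle\bm m\big)
\sin(\langle\bm m+\bm n,\bm x\rangle+c).
\end{aligned}
\end{equation}
The linear map $\bm a\mapsto|\bm m|^2\bm a+\langle\bm a,\bm n\rangle\bm m$ has
determinant $|\bm m|^4(|\bm m|^2+\langle\bm m,\bm n\rangle)$. Thus
$P_{\bm m+\bm n}\subset\CC$ whenever $\bm m\ne0$ and $\langle\bm m,\bm n\rangle\ge0$.
Every non-zero frequency is reached from some $\pm\bm e_i$ by such steps with
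$\bm n=\pm\bm e_j$, each of which increases the modulus of one coordinate. The
constant fields come from \eqref{identity} with $\bm m=-\bm n=\bm e_j$,
$\bm a\perp\bm e_j$ and $c=\pi/2$. So the closed cone $\CC$ contains all trigonometric
polynomials, and $\CC=\bm H^k$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

As in \cite{AS1,S2,N}, a fixed point argument reduces the theorem to approximate
controllability with a parameter.

\begin{theorem}\label{T:unif}
Let $\bm E$ be saturating, $T,\e,\kappa>0$, $B$ a compact metric space and
$\bm U_0,\bm U_1\in C(B,\bm X_\kappa)$. There are controls
$\bm\eta_{\bm y}\in C_0^\infty((0,T),\bm E)$, $\bm y\in B$, such that the solution of
\eqref{Eg} starting from $\bm U_0(\bm y)$ exists on $[0,T]$, its final value
$\bm W(\bm y)$ is continuous in $\bm y$, and $\sup_B\|\bm W-\bm U_1\|_k<\e$.
\end{theorem}

This is proved in Section~\ref{S:proof}. To deduce Theorem~\ref{T:main}, take $B$,
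$\hat{\bm y}$ and $\bm U_1$ from Definition~\ref{D:reg}, and reduce the radius $R$ of
$B$ until $\sup_B\|\bm U_1-\hat{\bm U}\|_k<\e/2$. Since $\bm U_1(B)$ is compact and
$\bm F$ is continuous, Theorem~\ref{T:unif} with a small enough error gives
$\bm W\in C(B,\bm X_\kappa)$ such that
\[
\|\bm W(\bm y)-\hat{\bm U}\|_k<\e,\qquad|\bm F(\bm W(\bm y))-\bm y|\le R
\qquad\text{for all }\bm y\in B.
\]
The continuous map $\bm y\mapsto\hat{\bm y}+\bm y-\bm F(\bm W(\bm y))$ sends $B$ into
itself, so it has a fixed point $\bm y$ by Brouwer's theorem. Then
$\bm F(\bm W(\bm y))=\hat{\bm y}$, and $\bm\eta_{\bm y}$ is the required control.
Uniqueness of the solution is part of Theorem~\ref{T:wp}. \qed

\section{Proof of Theorem \ref{T:unif}}\label{S:proof}

\subsection{Reduction to controllability in small time}

We treat a whole family of states as one point of $\XX=C(B,\bm X)$, and put
$\XX_\kappa=C(B,\bm X_\kappa)$. All operations, including $\RR$, are performed for
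each $\bm y\in B$, and $\bm y$ is usually omitted. Since $B$ is compact,
Theorem~\ref{T:wp} remains true for data that depend continuously on $\bm y$, with
supremum norms over $B$.

A \emph{control of duration} $\de>0$ is a function
$\bm\eta\in C(B\times[0,\de],\bm E)$ such that
$\bm\eta(\bm y,\cdot)\in C_0^\infty((0,\de),\bm E)$ for each $\bm y$. The
concatenation of two controls is again a control. Suppose that $\bm\eta$ is switched
on at time $t$, when the state is $\bm U$. By \eqref{change}--\eqref{r} with
$\bm w=0$, it \emph{steers} the point $(t,\bm U)\in\R\times\XX$ to
\begin{equation}\label{steer}
\big(t+\de,\ \RR(\bm U,\de,0,\bm f_{t,\de}+\de\bm\eta(\de\,\cdot))\big),
\qquad\text{where }\bm f_{t,\de}(s)=\de\bm f(t+\de s),
\end{equation}
provided that the solution exists for all $\bm y$. For a fixed control, \eqref{steer}
is a continuous function of $(t,\bm U)$ defined on an open set.

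For $P,Q\in\R\times\XX$, we write $P\reach Q$ if $Q$ lies in the closure of the set of
points to which $P$ can be steered. The time is one of the coordinates, so
$(t,\bm U)\reach(t,\bm U')$ means that $\bm U'$ can be approached from $\bm U$
arbitrarily fast.

\begin{lemma}\label{L:trans}
The relation $P\reach Q$ is transitive and is preserved under limits in~$Q$.
\end{lemma}

\begin{proof}
The second claim holds by definition. Suppose that $P$ can be steered to points
$Q_n\to Q$ and that $\bm\eta$ steers $Q$ to $Q'$. For large $n$, the same $\bm\eta$
steers $Q_n$ to a point $Q_n'$, and $Q_n'\to Q'$. Concatenating the controls gives
$P\reach Q'$. It remains to pass to the closure in $Q'$.
\end{proof}

We use this lemma without further mention. The following proposition is proved in
Subsection~\ref{S:flight}.

\begin{proposition}\label{P:fast}
We have $(t,\bm U)\reach(t,\bm U')$ for all $t\in\R$ and
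$\bm U,\bm U'\in\XX_\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:unif}]
The set $\Lambda=\{t\ge0:(0,\bm U_0)\reach(t,\bm U_1)\}$ is closed, and it contains
$0$ by Proposition~\ref{P:fast}. Let $t\in\Lambda$. For all small $\de>0$, the zero
control steers $(t,\bm U_1)$ to a point $(t+\de,\bm U)$ with $\bm U\in\XX_\kappa$, and
$(t+\de,\bm U)\reach(t+\de,\bm U_1)$. Thus $t+\de\in\Lambda$. It follows that
$\Lambda=[0,\infty)$.

The map $\Gamma(t,\bm U)=\RR(\bm U,T-t,0,\bm f_{t,T-t})$ is defined and continuous on
an open neighbourhood of $(T,\bm U_1)$, and $\Gamma(T,\bm U_1)=\bm U_1$. Hence the
open set
\[
\{(t,\bm U):\ t<T,\ \sup\nolimits_B\|\Gamma(t,\bm U)-\bm U_1\|_k<\e\}
\]
contains $(t,\bm U_1)$ for some $t\in\Lambda$. So some control steers $(0,\bm U_0)$ to
a point $(t',\bm U')$ of this set. Extended by zero up to time $T$, this control gives
the final state $\bm W=\Gamma(t',\bm U')$.
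\end{proof}

\subsection{Control of the velocity}

We call $\bm a\in C(B,\bm H^k)$ a \emph{kick} if
$(t,\bm U)\reach(t,\bm U+\bm a)$ for all $(t,\bm U)\in\R\times\XX$. Sums and limits of
kicks are kicks. The next lemma describes the effect of a kick, a short uncontrolled
motion, and a second kick.

\begin{lemma}\label{L:flight}
Let $\bm r\in C(B,\bm H^k)$, and let $\bm w_\de\to\bm w$ in
$C(B,C^1(I,\bm H^{k+1}))$ as $\de\to0^+$. Suppose that $\de^{-1}\bm w_\de(0)$ and
$-\de^{-1}\bm w_\de(1)$ are kicks, and that
\[
\p_s\bm w_\de+(\bm w_\de\cdot\nabla)\bm w_\de=-\de\,\bm r.
\]
Then $(t,\bm U)\reach(t,\RR(\bm U,0,\bm w,\bm r))$ for all $(t,\bm U)\in\R\times\XX$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:wp}, the state
$\bm U_\de=\RR(\bm U,\de,\bm w_\de,\bm f_{t,\de}+\bm r)$ is defined for small $\de$
and tends to $\RR(\bm U,0,\bm w,\bm r)$. We have
\[
(t,\bm U)\reach(t,\bm U+\de^{-1}\bm w_\de(0))
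\reach(t+\de,\bm U_\de+\de^{-1}\bm w_\de(1))\reach(t+\de,\bm U_\de),
\]
where the middle step is made by the zero control, according to
\eqref{change}--\eqref{r}. Now let $\de\to0$.
\end{proof}

\begin{lemma}\label{L:kick}
Every element of $C(B,\bm H^k)$ is a kick.
\end{lemma}

\begin{proof}
Let $\CC$ be the set of $\bm\zeta\in\bm H^k$ such that $\lambda\bm\zeta$ is a kick for
every continuous $\lambda:B\to[0,\infty)$. It is a closed convex cone.

Let $\bm\zeta\in\bm E$, and take $\chi\in C_0^\infty(0,1)$ with integral $1$. The
control $\de^{-1}\chi(\cdot/\de)\lambda\bm\zeta$ steers $(t,\bm U)$ to
$(t+\de,\RR(\bm U,\de,0,\bm f_{t,\de}+\chi\lambda\bm\zeta))$. As $\de\to0$, this point
tends to
\[
(t,\RR(\bm U,0,0,\chi\lambda\bm\zeta))=(t,\bm U+\lambda\bm\zeta).
\]
Thus $\bm E\subset\CC$.

Let $\pm\bm\zeta\in\CC\cap\bm H^{k+1}$. Lemma~\ref{L:flight} applies with
\[
\bm w_\de=\sqrt{\de\lambda}\,\bm\zeta,\qquad\bm w=0,\qquad
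\bm r=-\lambda(\bm\zeta\cdot\nabla)\bm\zeta.
\]
Since $\RR(\bm U,0,0,\bm r)=\bm U+\bm r$, it shows that $\bm r$ is a kick. So $\CC$ is
stable. As $\bm E$ is saturating, $\CC=\bm H^k$.

Finally, any $\bm a\in C(B,\bm H^k)$ is a uniform limit of finite sums
$\sum_i\lambda_i\,\bm a(\bm y_i)$, where $\{\lambda_i\}$ is a partition of unity on
$B$. These sums are kicks.
\end{proof}

\subsection{Proof of Proposition \ref{P:fast}}\label{S:flight}

Fix $t$. By Lemma~\ref{L:kick}, the validity of
$(t,(\bm u,g))\reach(t,(\bm u',g'))$ does not depend on $\bm u$ and $\bm u'$, so we
abbreviate it to $g\reach g'$. It suffices to prove that
\begin{equation}\label{goal}
g\reach\log\kappa\quad\text{and}\quad\log\kappa\reach g
\qquad\text{whenever }(0,g)\in\XX_\kappa.
\end{equation}

\textbf{Step 1: the triangular map.} Let $\sigma\in C(B,C^\infty(\T^3))$ be positive,
with mean value $\kappa$ for each $\bm y$. Denote by $\sigma_j(x_1,\dots,x_j)$ the
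average of $\sigma$ over the variables $x_i$ with $i>j$. In particular,
$\sigma_0=\kappa$ and $\sigma_3=\sigma$. Define $\bm K=(K_1,K_2,K_3)$ by
\begin{equation}\label{K}
K_j(\bm x)=\int_0^{x_j}
\frac{\sigma_j(x_1,\dots,x_{j-1},z)}{\sigma_{j-1}(x_1,\dots,x_{j-1})}\,\dd z.
\end{equation}
The integrand has mean value $1$ in $z$, so $\bm K(\bm x)-\bm x$ is periodic. The
matrix $D\bm K$ is triangular with diagonal entries $\sigma_j/\sigma_{j-1}>0$, whence
\begin{equation}\label{det}
\det D\bm K=\sigma/\kappa.
\end{equation}
For $s\in I$, put $\bm\Phi_s(\bm x)=(1-s)\bm x+s\bm K(\bm x)$. The $j$th component of
$\bm\Phi_s$ depends only on $x_1,\dots,x_j$, and as a function of $x_j$ it is an
increasing diffeomorphism of $\R$. Solving for $x_1$, $x_2$, $x_3$ in turn, we see
that $\bm\Phi_s$ is a diffeomorphism of $\R^3$. By periodicity, it induces a
diffeomorphism of $\T^3$.

\medskip
\textbf{Step 2: the two flights.} Define $\bm w$ by
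\[
\bm w(s,\bm\Phi_s(\bm x))=\bm K(\bm x)-\bm x.
\]
This field is smooth in $(s,\bm x)$, and it is continuous in $\bm y$ together with all
its derivatives. Its flow is $\bm\Phi_s$. Differentiating the definition in $s$ gives
\[
\p_s\bm w+(\bm w\cdot\nabla)\bm w=0.
\]
In view of Lemma~\ref{L:kick}, we may apply Lemma~\ref{L:flight} with
$\bm w_\de=\bm w$ and $\bm r=0$. For $\de=0$, the second equation in \eqref{ER} is the
continuity equation $\p_se^q+\nabla\cdot(e^q\bm w)=0$. Its solutions satisfy
$(e^{q(1)}\circ\bm K)\det D\bm K=e^{q(0)}$. By \eqref{det}, we obtain
\begin{equation}\label{forward}
g\reach\log\kappa+(g-\log\sigma)\circ\bm K^{-1}.
\end{equation}
The reversed field $-\bm w(1-s)$ solves the same equation as $\bm w$. Its flow at time
$1$ is $\bm K^{-1}$, which carries the density $\kappa$ to $\sigma$. So
Lemma~\ref{L:flight} also gives
\begin{equation}\label{backward}
\log\kappa\reach\log\sigma.
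\end{equation}

\textbf{Step 3: passage to the limit.} Take $\sigma=(e^g)^\mu$ and let $\mu\to0$. Then
$\log\sigma\to g$ in $C(B,H^k)$. Thus \eqref{goal} follows from \eqref{forward} and
\eqref{backward} once we know that
\begin{equation}\label{comp}
\|\varphi\circ\bm K^{-1}\|_j\le C\|\varphi\|_j,\qquad0\le j\le k,
\end{equation}
with $C$ independent of $\mu$ and $\bm y$.

The functions $\sigma$ are bounded in $H^k$ and bounded away from zero, uniformly in
$\mu$ and $\bm y$. By \eqref{K} and (c), the field $\bm K(\bm x)-\bm x$ is bounded in
$\bm H^k$. By \eqref{det} and Cramer's rule, $(D\bm K)^{-1}$ is then bounded in
$H^{k-1}$. For $j=0$, estimate \eqref{comp} follows from \eqref{det} by a change of
variables. The step from $j\le k-1$ to $j+1$ follows from the chain rule
\[
\nabla(\varphi\circ\bm K^{-1})=\big((D\bm K)^{-\top}\nabla\varphi\big)\circ\bm K^{-1}
\]
and the product estimate in (c) with $l=k-1$. This proves Proposition~\ref{P:fast},
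and with it the Main theorem. \qed

\end{document}
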